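\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\xhdr}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\reg}{\mathrm{Reg}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\estN}{N_{\mathtt{est}}}
\newcommand{\event}[1]{\ensuremath{\mathtt{event}_{#1}}}

\title{Optimal Regret with Selective Data Disclosure:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Immorlica, Mao, Slivkins and Wu showed that a platform can lead myopic agents to optimal bandit regret, up to logarithmic factors, by showing each agent a subset of past reviews that is fixed in advance by a partial order. We give a short proof of their main result. It covers the trade-off between regret and the number of levels, the gap-dependent bound, and the guarantee on how much each agent sees. The policy is a single round-robin rule, obtained from theirs by deleting its ``amplifying groups''. A pigeonhole argument replaces the case analysis over the gap, and one induction handles any constant number of arms.
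\end{abstract}

\section{Introduction}

Consumers who read reviews tend to buy whatever looks best so far. A good product with a few unlucky early reviews may then never be tried again. A platform that cares about later consumers needs someone to keep testing the alternatives, but it cannot order anyone to do so.

\citet{KMP14} and \citet{CH18} proposed to obtain such exploration by controlling what consumers are told. \citet{IMSW} showed that very little control is needed. In their model the platform fixes a partial order on the consumers ahead of time. Each consumer reads the reviews of those who precede her in this order, and picks an alternative whose average rating is approximately the highest. Their main result is that a suitable order attains the regret rates of the best bandit algorithms, up to logarithmic factors.

Their policy arranges consumers in levels of growing size. Different consumers see different parts of the preceding level, which we call \emph{blocks}. Each competitive alternative gets lucky in some block, and the consumers who see this block go on to try it. The analysis shows that an alternative is explored if its gap to the best one is below one threshold, and abandoned if the gap is above another. These thresholds do not meet. To cover the range between them, the policy has a second family of ``amplifying groups'', whose reviews are released with an extra delay, and the proof distinguishes four cases. It is written for two alternatives, followed by a sketch of the changes needed for more.

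We show that the intermediate range disappears if one looks at the number of samples that were actually collected. Consider an alternative with gap $\delta$, and let $T$ be the number of consumers. Luck can put this alternative on top in any block that has fewer than $1/\delta^2$ samples of it. On the other hand, about $\log(T)/\delta^2$ samples rule it out for good. So we ask for about $\log T$ lucky blocks in each level, rather than one. \emph{Either some lucky block has few samples, and exploration continues, or all lucky blocks have many, and together they rule the alternative out.}

With this observation the amplifying groups can be deleted, and no case analysis over the gap remains. The argument compares each reward estimate to the best mean reward, so it is the same for any number of alternatives. It also uses a single anti-concentration event for all levels, including the first.

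\xhdr{Map of the paper.}
Section~\ref{sec:related} discusses earlier work and what we take from it. Section~\ref{sec:model} recalls the model. Section~\ref{sec:main} states the theorems, defines the policy, and derives the theorems from three good events. The appendices show that these events hold with high probability, using only textbook inequalities.

\section{Related work}\label{sec:related}

Most work on incentivized exploration assumes Bayesian agents who receive a recommendation \citep[e.g.,][]{KMP14,MSS20}. Recent papers relax the common-prior assumption \citep{RBR26,CCS26}, but do not confine the platform to disclosing past reviews.

The closest work is \citet{IMSW}; we refer to its March 2026 version. The model is theirs, and Theorems~\ref{thm:levels} and~\ref{thm:gap} are the two theorems of their Section~6, with explicit logarithmic factors. We know of no earlier proof other than the one in their Appendix~G. We reuse three of their ideas: short full-disclosure paths start the exploration (by the all-zero-rewards argument), anti-concentration sustains it, and consecutive levels are interlaced. Indeed, up to parameters and the order of arrivals, our block $u$ of level $\ell$ is the union over $v$ of their groups $G_{\ell,u,v}$. Our contribution is the analysis, chiefly Lemma~\ref{lem:explore}, which shows that these groups suffice by themselves.

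Several ingredients come from the bandit literature. The notion of a \emph{saturated} arm is borrowed from the analysis of Thompson Sampling by \citet{AG12}. The agents end up imitating successive elimination \citep{EMM06}, and our two choices of level sizes are the minimax and geometric grids for batched bandits \citep{PRCS16,GHRZ19}. \citet{CLM24} obtain optimism by splitting each arm's samples into logarithmically many batches, in a setting where the algorithm chooses the arms. \citet{BHSS23} combine anti-concentration with martingale tools, much as in our Lemma~\ref{lem:window}, to prove that full disclosure fails.

\section{The model}\label{sec:model}

There are $T$ agents and a constant number $K$ of arms. In round $t\in[T]$, agent $t$ chooses an arm $a_t$ and receives an independent Bernoulli reward $r_t$ with mean $\mu_{a_t}$. The means $\mu_a\in[\frac13,\frac23]$ are unknown. For a set $S$ of rounds, we write the number of samples of arm $a$ and their total noise as
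\[
N_a(S)=|\{s\in S: a_s=a\}|,
\qquad
Z_a(S)=\sum_{s\in S:\ a_s=a}(r_s-\mu_a).
\]

\subsection{Objective: regret}

Let $\mu^*=\max_a\mu_a$ and $\Delta_a=\mu^*-\mu_a$. Regret is $\reg(T)=\E\sum_{t\in[T]}\Delta_{a_t}$. The \emph{gap} $\Delta$ is the largest mean minus the second largest, so $\Delta_a\ge\Delta$ for every suboptimal arm $a$.

\subsection{Disclosure policies: orders and levels}

Agent $t$ sees only the subhistory $\{(s,a_s,r_s):s\in S_t\}$, for a set $S_t\subseteq[t-1]$. The policy is \emph{order-based} if these sets are fixed before round 1 and $s\in S_t$ implies $S_s\subseteq S_t$.

A \emph{full-disclosure path} is a run of agents, each of whom sees exactly the earlier agents of the run. We count levels as in the construction of \citet{IMSW}. A policy has \emph{$L$ levels} if the rounds are split into $L$ intervals, the first consists of full-disclosure paths of constant length, and agents in any other interval see only earlier intervals.

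\subsection{Agents' behavior: approximately greedy}

Agent $t$ computes an estimate $\hat\mu_{t,a}$ for each arm $a$ from her subhistory, and chooses an arm with the largest estimate. Each agent may have her own rules for estimation and tie-breaking.

\begin{assumption}\label{ass:agents}
There are constants $\estN\in\mathbb N$ and $C>0$ such that for each agent $t$ and arm $a$, writing $N=N_a(S_t)$ and letting $\bar\mu_{t,a}=\mu_a+Z_a(S_t)/N$ be the sample average,
\[
|\hat\mu_{t,a}-\bar\mu_{t,a}|<C/\sqrt N\quad\text{if } N\ge\estN,
\qquad\qquad
\hat\mu_{t,a}\ge\tfrac13\quad\text{if } N=0.
\]
\end{assumption}

\citet{IMSW} take $C=\frac1{16}$; we allow any constant. Increasing $C$ or $\estN$ only weakens the assumption, so we take $C\ge1$ and $\estN\ge9C^2$. Agents may also toss coins that are independent of the rewards. We condition on these coins throughout, which makes the agents deterministic.

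The notation $O_K(\cdot)$ hides factors that depend only on $K$, $\estN$ and $C$. We assume that $T$ is large enough in terms of these three constants.

\section{Optimal regret with a round-robin policy}\label{sec:main}

We prove two theorems, using one policy with two choices of level sizes. In both cases the policy does not depend on the mean rewards.

\begin{theorem}\label{thm:levels}
There is $L_{\max}=\Theta(\log\log T)$ such that for every $L\in\{2,\dots,L_{\max}\}$, some order-based policy with $L$ levels satisfies
\[
\reg(T)\le O_K\big(T^{\gamma}\log^{3/2}T\big),
\qquad \gamma=\frac{2^{L-1}}{2^L-1}.
\]
For $L=L_{\max}$, this is $O_K(\sqrt T\polylog T)$.
\end{theorem}

\begin{theorem}\label{thm:gap}
Some order-based policy with $O(\log T/\log\log T)$ levels satisfies
\[
\reg(T)\le O_K\Big(\min\big\{\Delta^{-1}\log^6T,\ \sqrt T\log^3T\big\}\Big)
\]
on every instance, and shows each agent $t$ at least $\lfloor t/O_K(\log^5T)\rfloor$ past rounds.\footnote{The rounding is implicit in the original statement, since the first agent sees nothing under any policy.}
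\end{theorem}

The policy uses the parameters
\[
P=K\estN,\qquad \lambda=\lceil16\ln T\rceil,\qquad \sigma=2P\,3^P Q^K\lambda=O_K(\log T),
\]
where $Q$ is an integer that depends only on $C$ (it comes from Lemma~\ref{lem:window}).

\begin{construction}[Round-robin policy]
Fix integers $n_0=1$ and $n_\ell\ge\sigma^3n_{\ell-1}$ for $\ell\ge1$. Level $\ell$ consists of $\sigma$ \emph{blocks}, numbered $0,\dots,\sigma-1$, of $\sigma n_\ell$ consecutive agents each. Levels are filled in order until the agents run out, in some level $L\ge2$ that may be incomplete. Let $U_\ell$ be the union of the first $\ell$ levels, with $U_0=\emptyset$.
\begin{itemize}
\item Each block of level 1 is cut into full-disclosure paths of length $P$.
\item Agent $t$ in level $\ell+1\ge2$ \emph{follows} the block $B$ of level $\ell$ whose number is $t\bmod\sigma$. She sees $S_t=U_{\ell-1}\cup B$.
\end{itemize}
\end{construction}

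The policy is order-based, because no agent in $U_{\ell-1}\cup B$ sees anything outside this set. Every complete block of level $\ell+1$ contains exactly $n_{\ell+1}$ followers of each block of level $\ell$ (see Figure~\ref{fig:wiring}). Since level sizes at least double,
\begin{equation}\label{eq:size}
|U_\ell|\le2\sigma^2n_\ell.
\end{equation}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.9]
\foreach \u in {0,1,2}{
  \foreach \v in {0,1,2}{\draw[gray] (4*\v+1.5,0.8)--(4*\u+\v+0.5,2.2);}
  \draw[very thick] (5.5,0.8)--(4*\u+1.5,2.2);
  \fill[blue!20] (4*\u+1,2.2) rectangle (4*\u+2,3);
  \draw (4*\u,2.2) rectangle (4*\u+3,3);
  \draw (4*\u,0) rectangle (4*\u+3,0.8);
}
\filldraw[fill=blue!20] (4,0) rectangle (7,0.8);
\node at (5.5,0.4) {$B$};
\node[left] at (-0.2,0.4) {Level $\ell$};
\node[left] at (-0.2,2.6) {Level $\ell+1$};
\end{tikzpicture}
\caption{Two consecutive levels for $\sigma=3$, with agents sorted by the block they follow. The followers of $B$ (shaded) appear in every block of the next level.}
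\label{fig:wiring}
\end{figure}

\subsection{The good events}

A block $B$ of level $\ell<L$ is \emph{lucky for arm $a$} if every arm $b$ with $N_b(B)\ge n_\ell$ satisfies
\[
Z_b(B)\ge5C\sqrt{N_b(B)}\quad\text{if } b=a,
\qquad\qquad
Z_b(B)\le-5C\sqrt{N_b(B)}\quad\text{if } b\ne a.
\]
Thus luck refers only to the noise, and not to the gaps. We use three events.

\begin{description}
\item[(\event1)] \emph{Concentration:} $|Z_a(S)|\le\sqrt{2N_a(S)\ln T}$ for each arm $a$ and each set $S$ of the form $S_t$ or $U_\ell$.
\item[(\event2)] \emph{Initial samples:} each block of level 1 has at least $n_1$ samples of each arm.
\item[(\event3)] \emph{Many lucky blocks:} for each arm $a$, each level $\ell<L$ has at least $\lambda$ blocks that are lucky for $a$.
\end{description}

\begin{lemma}\label{lem:good}
With probability at least $1-1/T$, all three events hold.
\end{lemma}

The proof is in Appendix~\ref{app:good}. Failure of these events adds at most 1 to regret, so we assume from now on that they hold. The rest of the argument is deterministic.

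\subsection{Joint analysis for both theorems}

For large $T$ we have $\lambda\ge\estN$ and $\sqrt{2\ln T}+C\le\frac12\sqrt\lambda$. So Assumption~\ref{ass:agents} and \event1 give
\begin{equation}\label{eq:conf}
|\hat\mu_{t,a}-\mu_a|<\tfrac12\sqrt{\lambda/N_a(S_t)}
\qquad\text{whenever } N_a(S_t)\ge\lambda.
\end{equation}
Call arm $a$ \emph{saturated in $U_\ell$} if $N_a(U_\ell)\,\Delta_a^2\ge\lambda$. An optimal arm is never saturated. By~\eqref{eq:conf},
\begin{equation}\label{eq:sat}
\hat\mu_{t,a}<\mu^*-\Delta_a/2
\qquad\text{whenever $a$ is saturated in $U_\ell$ and } U_\ell\subseteq S_t.
\end{equation}
The main lemma says that every arm is explored until it is saturated.

\begin{lemma}[Exploration]\label{lem:explore}
Let $1\le\ell<L$. Each arm that is not saturated in $U_{\ell-1}$ has at least $n_\ell$ samples in every block of level $\ell$.
\end{lemma}

\begin{proof}
For $\ell=1$ this is \event2. Assume the claim for level $\ell$, where $\ell+1<L$, and let arm $a$ be unsaturated in $U_\ell$, and hence in $U_{\ell-1}$. By \event3, level $\ell$ has $\lambda$ disjoint blocks that are lucky for $a$. Since $N_a(U_\ell)\,\Delta_a^2<\lambda$, one of these blocks, call it $B$, satisfies
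\begin{equation}\label{eq:pigeon}
N_a(B)\,\Delta_a^2<1.
\end{equation}
Every block of level $\ell+1$ contains $n_{\ell+1}$ followers of $B$, so it is enough to show that each follower $t$ chooses $a$. We show that her estimate is above $\mu^*$ for arm $a$ and below $\mu^*$ for every other arm.

Arms saturated in $U_{\ell-1}$ are covered by~\eqref{eq:sat}. Let $b$ be any other arm, possibly $a$. By induction, $m:=N_b(B)\ge n_\ell$. The older data is small in comparison: by~\eqref{eq:size},
\[
|U_{\ell-1}|\le 2n_\ell/\sigma\le m/(2\ln T).
\]
Hence $N:=N_b(S_t)$ lies in $[m,2m]$, and $|Z_b(U_{\ell-1})|\le\sqrt m$ by \event1. Assumption~\ref{ass:agents} now gives
\[
\big|N(\hat\mu_{t,b}-\mu_b)-Z_b(B)\big|\le|Z_b(U_{\ell-1})|+C\sqrt N<3C\sqrt m.
\]
If $b\ne a$, then $Z_b(B)\le-5C\sqrt m$, so $\hat\mu_{t,b}<\mu_b\le\mu^*$. If $b=a$, then $Z_a(B)\ge5C\sqrt m$, so by~\eqref{eq:pigeon}
\[
\hat\mu_{t,a}-\mu_a>\frac{2C\sqrt m}{N}\ge\frac1{\sqrt m}>\Delta_a. \qedhere
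\]
\end{proof}

\begin{lemma}[Exploitation]\label{lem:exploit}
If arm $a$ is chosen in level $\ell+1$, where $0\le\ell<L$, then $\Delta_a\le\sqrt{\lambda/n_\ell}$.
\end{lemma}

\begin{proof}
This is trivial for $\ell=0$. Otherwise let $\varepsilon=\sqrt{\lambda/n_\ell}$, and let $t$ be an agent of level $\ell+1$ who chooses $a$. By Lemma~\ref{lem:explore} and~\eqref{eq:conf}, she estimates each arm unsaturated in $U_{\ell-1}$ to within $\varepsilon/2$. This includes an optimal arm, so $\hat\mu_{t,a}\ge\mu^*-\varepsilon/2$. On the other hand, $\hat\mu_{t,a}$ is at most $\mu^*-\Delta_a+\varepsilon/2$ if $a$ is unsaturated in $U_{\ell-1}$, and at most $\mu^*-\Delta_a/2$ otherwise, by~\eqref{eq:sat}. Either way, $\Delta_a\le\varepsilon$.
\end{proof}

Fix a suboptimal arm $a$ that is chosen at least once, and let $\ell$ be the last level in which it is chosen. By~\eqref{eq:size} and Lemma~\ref{lem:exploit}, its contribution $R_a=\Delta_aN_a([T])$ to regret satisfies
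\begin{equation}\label{eq:arm}
R_a\le2\sigma^2n_\ell\,\Delta_a,
\qquad\text{where}\quad \Delta_a\le\sqrt{\lambda/n_{\ell-1}}.
\end{equation}
It remains to choose the level sizes and sum over the arms.

\subsection{Finishing the proof of Theorem~\ref{thm:levels}}

Let $L_{\max}=\lfloor\log_2(\ln T/\ln\sigma^4)\rfloor$, so that $L\le L_{\max}$ is equivalent to $T^{2^{-L}}\ge\sigma^4$. For $0\le\ell\le L$, put
\[
n_\ell=\big\lceil T^{\gamma_\ell}/\sigma^2\big\rceil,
\qquad
\gamma_\ell=\frac{2^L-2^{L-\ell}}{2^L-1}.
\]
For $\ell\ge1$ we have $T^{\gamma_\ell}\ge\sqrt T\ge\sigma^8$, so $n_\ell\ge\sigma^6$ and the rounding at most doubles $n_\ell$. Also $T^{\gamma_\ell-\gamma_{\ell-1}}\ge T^{2^{-L}}\ge\sigma^4$. Hence $n_0=1$ and $n_\ell\ge\sigma^3n_{\ell-1}$, as required. There are exactly $L$ levels, since $2\sigma^2n_{L-1}\le4T/\sigma^4<T\le\sigma^2n_L$. As $\gamma_\ell-\gamma_{\ell-1}/2=\gamma$, the bound~\eqref{eq:arm} gives
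\[
R_a\le4\,T^{\gamma_\ell}\sqrt{\lambda\sigma^2\,T^{-\gamma_{\ell-1}}}
=4\sigma\sqrt\lambda\;T^\gamma=O_K\big(T^\gamma\log^{3/2}T\big).
\]
For $L=L_{\max}$ we have $T^{2^{-L}}<\sigma^8$. Since $\gamma\le\frac12+2^{-L}$, it follows that $T^\gamma\le\sigma^8\sqrt T$. \qed

\subsection{Finishing the proof of Theorem~\ref{thm:gap}}

Put $n_\ell=\sigma^{3\ell}$. Then $\sigma^{3(L-1)}<T$, so $L=O(\log T/\log\log T)$. In~\eqref{eq:arm} we have $n_\ell=\sigma^3n_{\ell-1}\le\sigma^3\lambda/\Delta_a^2$, and therefore
\[
R_a\le2\sigma^5\lambda/\Delta_a\le O_K\big(\Delta^{-1}\log^6T\big).
\]
Multiplying the first inequality by the trivial bound $R_a\le T\Delta_a$ gives $R_a\le\sqrt{2\sigma^5\lambda T}=O_K(\sqrt T\log^3T)$.

An agent $t$ in level $\ell+1\ge2$ sees at least $n_\ell$ rounds, and $t\le2\sigma^5n_\ell$ by~\eqref{eq:size}. An agent in level 1 has $t\le\sigma^5$. So $|S_t|\ge\lfloor t/(2\sigma^5)\rfloor$ for all $t$. \qed

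\begin{remark}
The factors $\log^{3/2}T$ and $\log^6T$ compare with $\log^2T$ and $\log^8T$ in the two-arm calculations of \citet{IMSW}. As in their work, the dependence on $K$ is exponential. Our numerical constants are very large, and were chosen to keep the calculations short.
\end{remark}

\section{Conclusions}

Interlacing alone is enough for optimal regret rates, up to logarithmic factors. The reason is that a lucky block can fail to promote an arm only by containing many samples of it, and logarithmically many such failures rule the arm out. We have not tried to minimize the logarithmic factors. Most of them come from having logarithmically many blocks per level, each of which outweighs all earlier levels combined. Our analysis leaves open whether an order-based policy can attain regret $O_K(\Delta^{-1}\log T)$.

\appendix

\section{Probabilistic preliminaries}\label{app:prelims}

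We use four classical inequalities; see \citet{DP09} for the first two and \citet{Dur19} for the others.

\begin{theorem}\label{thm:tools}
Let $X_1,\dots,X_n\in[0,1]$ be independent, with sum $X$. Let $W_m=\sum_{i\le m}(X_i-\E X_i)$ and $x>0$.
\begin{itemize}
\item[(a)] (Hoeffding) $\Pr[\,|W_n|>x\,]\le2e^{-2x^2/n}$.
\item[(b)] (Chernoff) $\Pr\big[X\notin[\frac12\E X,\,2\E X]\big]\le2e^{-\E X/8}$.
\item[(c)] (Kolmogorov) $\Pr[\,\max_{m\le n}|W_m|\ge x\,]\le\operatorname{Var}(X)/x^2$.
\item[(d)] (Berry--Esseen) If the $X_i$ are identically distributed, with variance $v>0$ and $\rho=\E|X_1-\E X_1|^3$, then $|\Pr[W_n\le x\sqrt{vn}]-\Phi(x)|\le3\rho/(v^{3/2}\sqrt n)$, where $\Phi$ is the standard normal distribution function.
\end{itemize}
\end{theorem}

A \emph{tape} for arm $a$ is an infinite sequence of independent Bernoulli variables with mean $\mu_a$. We write $W_m$ for its centered partial sums. For any fixed set $S$ of rounds, we may read the successive rewards of $a$ within $S$ from a tape of their own, without changing the distribution of the history. Then $Z_a(S)=W_{N_a(S)}$.

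Sample counts in level 1 depend on the rewards of that same level. For this reason we need a deviation that lasts over a range of sample counts.

\begin{lemma}\label{lem:window}
There are positive integers $Q$ and $n_*$, depending only on $C$, such that for every arm's tape and every integer $n\ge n_*$,
\[
\Pr\big[\,W_m\ge5C\sqrt m\ \text{ for all } m\in[n,4n]\,\big]\ge1/Q.
\]
The same holds with $-W_m$ in place of $W_m$.
\end{lemma}

\begin{proof}
Let $p=1-\Phi(36C)$. We have $\frac19\le v\le\frac14$ and $\rho\le v$. By Theorem~\ref{thm:tools}(d), the event $W_n>12C\sqrt n$ has probability at least $p-9/\sqrt n$, which is at least $p/2$ for large $n$. By Theorem~\ref{thm:tools}(c), the independent event $\max_{m\in[n,4n]}|W_m-W_n|<2\sqrt n$ has probability at least $1-\frac{3n/4}{4n}>\frac12$. Together they imply $W_m>10C\sqrt n\ge5C\sqrt m$ for all $m\in[n,4n]$. So $Q=\lceil4/p\rceil$ works. For $-W_m$, replace $\mu_a$ by $1-\mu_a$.
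\end{proof}

\section{The good events (Lemma~\ref{lem:good})}\label{app:good}

\xhdr{Concentration.}
Fix an arm $a$ and one of the at most $2T$ sets $S$, and use a tape for $a$ within $S$. By Theorem~\ref{thm:tools}(a), $\Pr[\,|W_m|>\sqrt{2m\ln T}\,]\le2T^{-4}$ for each $m\in[T]$. By the union bound over $m$, $S$ and $a$, \event1 fails with probability at most $4K/T^2$.

\xhdr{Initial samples.}
All $P$ rewards on a given path are zero with probability at least $3^{-P}$. In this case the path samples every arm. Indeed, an arm that is never sampled keeps an estimate of at least $\frac13$. An arm with $\estN$ samples has an estimate below $C/\sqrt{\estN}\le\frac13$, so it would not be chosen again. The path would then have at most $(K-1)\estN<P$ rounds, a contradiction.

Hence each block $B$ of level 1 and each arm $a$ satisfy
\[
\nu_a(B):=\E N_a(B)\ge3^{-P}\sigma n_1/P\ge2n_1\ge2P\lambda.
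\]
The paths are independent, so Theorem~\ref{thm:tools}(b) applies to $N_a(B)/P$. It shows that
\begin{equation}\label{eq:counts}
\tfrac12\nu_a(B)\le N_a(B)\le2\nu_a(B),
\end{equation}
except with probability $2e^{-\lambda/4}\le2T^{-4}$. If~\eqref{eq:counts} holds for all such $B$ and $a$, then so does \event2.

\xhdr{Many lucky blocks.}
Give each block its own tape for each arm. Fix an arm $a$ and a level $\ell<L$, and condition on the tapes of the lower levels. For each block $B$ of level $\ell$ and each arm $b$, let
\[
n(B,b)=
\begin{cases}
\lceil\nu_b(B)/2\rceil&\text{if }\ell=1,\\
\max\{n_\ell,\,N_b(B)\}&\text{if }\ell\ge2.
\end{cases}
\]
This number is fixed by the conditioning, because agents above level 1 see only lower levels. It is at least $n_\ell$, and hence at least $n_*$ for large $T$.

Mark block $B$ if, for every arm $b$, its tape satisfies the event of Lemma~\ref{lem:window} with $n=n(B,b)$, using $W_m$ for $b=a$ and $-W_m$ for $b\ne a$. The $\sigma$ blocks are marked independently, each with probability at least $Q^{-K}$. Since $\sigma Q^{-K}\ge2\lambda$, Theorem~\ref{thm:tools}(b) shows that at least $\lambda$ blocks are marked, except with probability $2e^{-\lambda/4}\le2T^{-4}$.

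Suppose that~\eqref{eq:counts} holds throughout level 1. Then, in any level, $N_b(B)\ge n_\ell$ implies $n(B,b)\le N_b(B)\le4n(B,b)$. So every marked block is lucky for $a$, which gives \event3.

\medskip
There are at most $KT$ pairs $(B,a)$ in~\eqref{eq:counts}, and at most $KT$ pairs $(\ell,a)$ in the last step. The total failure probability is therefore at most $4K/T^2+4K/T^3\le1/T$. \qed

\end{document}
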